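\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\boldsig}{\boldsymbol{\Sigma}}
\newcommand{\boldpi}{\boldsymbol{\Pi}}
\newcommand{\GP}{\mathsf{GP}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Borel}{\mathsf{Borel}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\append}{{}^\frown}
\newcommand{\res}{\mathord{\upharpoonright}}
\renewcommand\emptyset{\varnothing}
\renewcommand\subset{\subseteq}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\title{An elementary proof of Goldstern's principle for coanalytic sets}
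\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Goto proved in \cite{Goto22} that a monotone, uniformly $\boldpi^1_1$ family of null sets indexed by $\omega^\omega$ has null union.
His proof depends on the preservation of outer measure by Laver forcing, on Shoenfield absoluteness and on the Kechris--Tanaka theorem.
We give a short proof that needs only the measurability of analytic sets and von Neumann's selection theorem.
We also show that the union of any monotone, uniformly $\boldpi^1_1$ family is universally measurable and has the Baire property.
\end{abstract}

\maketitle

\section{Introduction}

Goldstern \cite{Goldstern93} found a situation in which a union of continuum many null sets must be null: the sets $A_x$ are indexed by $x \in \omega^\omega$, they increase with $x$ in the pointwise order, and the relation $y \in A_x$ is $\boldsig^1_1$.
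Goto \cite[Theorem 3.4]{Goto22} proved in $\ZFC$ that $\boldsig^1_1$ can be replaced by $\boldpi^1_1$.
The difficulty in this case is that the union is a priori only $\boldsig^1_2$, so its measurability cannot be taken for granted.
Our purpose is to prove Goto's theorem, for every Polish probability space, without forcing, absoluteness or effective descriptive set theory.
We do not treat the consistency and determinacy results of \cite{Goto22}.

In Section \ref{sec:review}, we will recall the proof of the $\boldsig^1_1$ case and describe Goto's argument.
In Section \ref{sec:main}, we will give the new proof.
In Section \ref{sec:ideals}, we will record what it yields for other ideals, and in Section \ref{sec:problems} we will state a question.

We first fix the terminology. We work in $\ZFC$.
Throughout, $(Y,\mu)$ is a Polish probability space, that is, a Polish space with the completion of a Borel probability measure.

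\begin{notation}
For $x,x' \in \omega^\omega$, we write $x \le x'$ if $x(i) \le x'(i)$ for all $i$.
For $s \in \omega^{<\omega}$, let $[s] = \{x \in \omega^\omega : s \subset x\}$.
The topological closure of $U \subset \omega^\omega$ is $\cl(U)$.
For $A \subset \omega^\omega \times Y$, put
\[
A_x = \{y : (x,y) \in A\}, \qquad A^y = \{x : (x,y) \in A\}, \qquad \proj(A) = \bigcup_{x \in \omega^\omega} A_x .
\]
\end{notation}

\begin{defi}
\begin{enumerate}
\item A set $U \subset \omega^\omega$ is \emph{upward closed} if $x \in U$ and $x \le x'$ imply $x' \in U$.
\item A set $A \subset \omega^\omega \times Y$ is \emph{monotone} if every $A^y$ is upward closed, or equivalently, if $x \le x'$ implies $A_x \subset A_{x'}$.
\item (\cite{Goto22}) For a pointclass $\Gamma$, \emph{Goldstern's principle} $\GP(\Gamma)$ says that, for every $(Y,\mu)$, if $A \subset \omega^\omega \times Y$ is a monotone set in $\Gamma$ and every $A_x$ is null, then $\proj(A)$ is null.
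\end{enumerate}
\end{defi}

Unions and intersections of monotone sets are monotone.
Recall that Borel sets and their projections are $\boldsig^1_1$, and that every nonempty $\boldsig^1_1$ set is a continuous image of $\omega^\omega$.
Apart from this, the proof of $\GP(\boldpi^1_1)$ quotes only the following.

\begin{fact}[{Lusin; Jankov and von Neumann; see \cite[Theorems 21.10 and 18.1]{Kechris95}}]\label{fact:classical}
Every $\boldsig^1_1$ subset of $Y$ is measurable.
For every $\boldsig^1_1$ set $B \subset \omega^\omega \times Y$, there is a measurable map $\varphi \colon \proj(B) \to \omega^\omega$ with $(\varphi(y),y) \in B$ for all $y \in \proj(B)$.
\end{fact}

\section{Review of the earlier proofs}\label{sec:review}

Goldstern gave two proofs of his theorem, one by random forcing and one by measurable selection.
Here is a condensed form of the second. We will apply the theorem only to a Borel set.

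\begin{thm}[Goldstern \cite{Goldstern93}]\label{thm:goldstern}
$\GP(\boldsig^1_1)$ holds.
\end{thm}
\begin{proof}
Let $B$ be a monotone $\boldsig^1_1$ set with every $B_x$ null. Take $\varphi$ from Fact \ref{fact:classical}, and let $\varepsilon > 0$.
For each $i$, choose $x(i)$ so large that $\{y \in \proj(B) : \varphi(y)(i) > x(i)\}$ has measure less than $\varepsilon 2^{-i-1}$.
If $y \in \proj(B)$ is in none of these sets, then $\varphi(y) \le x$, so $y \in B_x$. Hence
\begin{equation}\label{eq:sup}
\mu(\proj(B)) \le \mu(B_x) + \varepsilon .
\end{equation}
Since $B_x$ is null and $\varepsilon$ is arbitrary, $\proj(B)$ is null.
\end{proof}

For a $\boldpi^1_1$ set $A$, Goto adds a Laver real.
The Kechris--Tanaka theorem on the complexity of measure shows that the hypotheses on $A$ are $\boldpi^1_2$, so they persist by Shoenfield absoluteness.
As the Laver real is dominating, the ground model union becomes null in the extension.
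To conclude that it was already null, he invokes the theorem that Laver forcing preserves outer measure (see \cite[Section 7.3]{BJ95}), which carries most of the weight.
This is the only earlier proof that we know of, and the sequel \cite{Goto25} follows the same method.

\section{$\GP(\boldpi^1_1)$}\label{sec:main}

We will find a monotone Borel subset of $A$ with almost the same projection as $A$.
The argument is modeled on the Szpilrajn-Marczewski proof that the Suslin operation preserves measurability (see \cite[Theorem 29.13]{Kechris95}).
The obstacle is that projection does not commute with countable intersections.
We therefore keep track of the \emph{closure} of each section $A^y$, rather than just whether it is empty.
For upward closed sets, closure does commute with countable intersections.
This follows by a familiar diagonal argument; compare \cite[Lemma 2.3.5]{Banakh16}.

\begin{lem}\label{lem:closure}
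If $U_k \subset \omega^\omega$ is upward closed for each $k \in \omega$, then $\bigcap_k \cl(U_k) = \cl(\bigcap_k U_k)$.
\end{lem}
\begin{proof}
The inclusion $\supseteq$ is clear. Let $x \in \bigcap_k \cl(U_k)$ and $n \in \omega$.
For each $k$, pick $x_k \in U_k \cap [x \res (n+k)]$.
Since $x_k(i) = x(i)$ whenever $k > i$, we can define $u(i) = \max_k x_k(i)$.
Then $u \res n = x \res n$, and $u \in \bigcap_k U_k$ because $u \ge x_k$ for all $k$.
\end{proof}

The next lemma is the analogue of taking a measurable kernel.

\begin{lem}\label{lem:kernel}
Every set $S \subset \omega^\omega \times Y$ has a monotone Borel subset $K$ such that:
\begin{enumerate}
\item[(a)] $K$ contains every monotone open subset of $S$;
\item[(b)] if $B \subset S$ is monotone and Borel, then $B^y \subset \cl(K^y)$ for almost every $y$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal{B}$ be the family of monotone Borel subsets of $S$.
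For $s \in \omega^{<\omega}$ and $B \in \mathcal{B}$, the set
\[
P_s(B) = \{y : B^y \cap [s] \ne \emptyset\}
\]
is $\boldsig^1_1$, hence measurable.
Since $\mathcal{B}$ is closed under countable unions, $\sup_{B \in \mathcal{B}} \mu(P_s(B))$ is attained by some $B_s \in \mathcal{B}$.
Let $G$ be the union of all monotone open subsets of $S$, and put $K = G \cup \bigcup_s B_s$.
Then $K \in \mathcal{B}$ and (a) holds.

Let $B \in \mathcal{B}$. Each $P_s(B) \setminus P_s(K)$ is null, since otherwise $\mu(P_s(K \cup B)) > \mu(P_s(B_s))$.
For $y$ outside these countably many null sets, every $[s]$ that meets $B^y$ also meets $K^y$. This gives (b).
\end{proof}

\begin{thm}[Goto \cite{Goto22}]\label{thm:main}
$\GP(\boldpi^1_1)$ holds.
\end{thm}
\begin{proof}
Let $A \subset \omega^\omega \times Y$ be a monotone $\boldpi^1_1$ set with every $A_x$ null.
Its complement is nonempty and $\boldsig^1_1$, so it is the range of a continuous map $f \colon \omega^\omega \to \omega^\omega \times Y$.
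For $t \in \omega^{<\omega}$, let $S_t$ be the complement of $f([t])$, and take $K_t \subset S_t$ as in Lemma \ref{lem:kernel}.
Since $K_\emptyset \subset S_\emptyset = A$, the set $\proj(K_\emptyset)$ is null by Theorem \ref{thm:goldstern}.

For each $t$, the set $\bigcap_k K_{t \append k}$ is a monotone Borel subset of $\bigcap_k S_{t \append k} = S_t$.
So by Lemmas \ref{lem:closure} and \ref{lem:kernel}(b), there is a null set $N$ such that, for all $y \notin N$ and all $t \in \omega^{<\omega}$,
\begin{equation}\label{eq:step}
\bigcap_k \cl(K_{t \append k}^y) = \cl\Bigl(\bigcap_k K_{t \append k}^y\Bigr) \subset \cl(K_t^y).
\end{equation}
It now suffices to show that
\begin{equation}\label{eq:goal}
\proj(A) \subset \proj(K_\emptyset) \cup N .
\end{equation}

Fix $y \notin \proj(K_\emptyset) \cup N$ and $x \in \omega^\omega$.
As $K_\emptyset^y$ is empty, $x \notin \cl(K_\emptyset^y)$.
Applying \eqref{eq:step} repeatedly, we obtain $z \in \omega^\omega$ such that $x \notin \cl(K_{z \res n}^y)$ for all $n$.
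Let $d$ be a compatible metric on $Y$, and put
\[
W_n = \{(u,v) \in \omega^\omega \times Y : u(i) \ge x(i) \text{ for all } i < n, \text{ and } d(v,y) < 2^{-n}\}.
\]
This monotone open set contains $(x,y)$, whereas $K_{z \res n}$ does not.
By Lemma \ref{lem:kernel}(a), $W_n$ is not a subset of $S_{z \res n}$. That is, $f(z_n) \in W_n$ for some $z_n \in [z \res n]$.
Since $f(z_n) \to f(z)$, we have $f(z) = (u,y)$ for some $u \ge x$.
Thus $(u,y) \notin A$, and monotonicity gives $(x,y) \notin A$.
As $x$ was arbitrary, \eqref{eq:goal} follows.
\end{proof}

\section{Other $\sigma$-ideals}\label{sec:ideals}

In this section, we isolate the property of the null ideal that was used to obtain \eqref{eq:goal}.
Let $\I$ be a $\sigma$-ideal on $Y$.
As in \cite{Goto22}, $\GP(\Gamma,\I)$ denotes Goldstern's principle on $Y$ with ``null'' replaced by ``in $\I$''.

\begin{defi}
We say that $\I$ has the \emph{exhaustion property} if every family $\mathcal{F}$ of $\boldsig^1_1$ subsets of $Y$ has a countable subfamily $\mathcal{F}_0$ such that $F \setminus \bigcup \mathcal{F}_0 \in \I$ for all $F \in \mathcal{F}$.
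\end{defi}

The null and meager ideals have this property, because $\boldsig^1_1$ sets are measurable and have the Baire property, and the measure and category algebras are ccc.

\begin{thm}\label{thm:ideals}
Suppose that $\I$ has the exhaustion property.
Then every monotone $\boldpi^1_1$ set $A \subset \omega^\omega \times Y$ has a monotone Borel subset $K$ with $\proj(A) \setminus \proj(K) \in \I$.
In particular, $\GP(\Borel,\I)$ implies $\GP(\boldpi^1_1,\I)$.
\end{thm}
\begin{proof}
In the proof of Lemma \ref{lem:kernel}, apply the exhaustion property to $\{P_s(B) : B \in \mathcal{B}\}$.
Taking a countable union, we get $B_s \in \mathcal{B}$ with $P_s(B) \setminus P_s(B_s) \in \I$ for all $B \in \mathcal{B}$.
So that lemma holds with exceptional sets in $\I$.

If $A = \omega^\omega \times Y$, take $K = A$.
Otherwise, define $f$ and $K_t$ as in the proof of Theorem \ref{thm:main}.
The derivation of \eqref{eq:goal} did not use that the sets $A_x$ are null, so \eqref{eq:goal} holds with some $N \in \I$. Take $K = K_\emptyset$.
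\end{proof}

\begin{cor}
Let $A \subset \omega^\omega \times Y$ be monotone and $\boldpi^1_1$.
Then $\proj(A)$ is universally measurable and has the Baire property, and $\mu(\proj(A)) = \sup_x \mu(A_x)$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:ideals} to the meager ideal and to the null ideal of an arbitrary $\mu$, and note that $\proj(K)$ is $\boldsig^1_1$.
In the second case, the argument for \eqref{eq:sup} gives $\mu(\proj(A)) = \mu(\proj(K)) \le \sup_x \mu(K_x) \le \sup_x \mu(A_x)$. The reverse inequality is clear.
\end{proof}

Theorem \ref{thm:ideals} needs some hypothesis on $\I$.
For the ideal of countable sets of reals, $\GP(\boldsig^1_1,\I)$ holds, while $\GP(\boldpi^1_1,\I)$ fails if $V = L$ \cite[Section 2]{Goto25}.

\section{An open problem}\label{sec:problems}

Let $\mathcal{A}(\boldpi^1_1)$ be the class of sets obtained by applying the Suslin operation to $\boldpi^1_1$ sets.
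Goto \cite[Section 4.1]{Goto25} used Laver forcing to prove Goldstern's principle for this class and for its dual.
Our argument uses a continuous parametrization of the complement of $A$, so it does not apply directly to these classes.

\begin{prob}
Can the method of Section \ref{sec:main} be extended to the least $\sigma$-algebra that contains the open sets and is closed under the Suslin operation?
\end{prob}

\end{document}
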